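\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Wl}{W^s_{\mathrm{loc}}}
\newcommand{\cover}[1]{\stackrel{#1}{\Longrightarrow}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title{Blenders via covering relations with partial or no cone conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capi\'nski, Krauskopf, Osinga and Zgliczy\'nski gave a criterion for blenders in which the disks that meet the stable manifold obey a cone condition in all of their directions. We prove that the cone condition can be dropped in any number of these directions, including all of them, in exchange for a homotopy condition. The new criterion still involves finitely many sets and one iterate of the map. For disks of any dimension at least two, it detects affine horseshoe blenders that escape the earlier criterion for every choice of sets and cones. For horseshoes fibred over a conformal Cantor repeller in $\R^m$, $m\neq4$, it is also necessary, and such a horseshoe is a blender exactly when the Cantor set is wild.
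\end{abstract}

\maketitle

\section{Introduction}

A blender is a hyperbolic set whose stable manifold cannot be separated from certain disks by small perturbations, although the dimensions are too small for a transverse intersection. Blenders go back to the work of Bonatti and D\'iaz~\cite{BD96} on robust transitivity. This paper is about criteria that detect them, and about what such criteria miss. We work with the following definition.

\begin{definition}[$k$-blender \cite{BD12,CKOZ}]\label{def:blender}
Let $\Lambda$ be a transitive, locally maximal hyperbolic set of a diffeomorphism $f$ of $\R^n$, with stable dimension $d_s$, and let $d_s<k<n$. Then $\Lambda$ is a \emph{$k$-blender} if, for some isolating neighbourhood $U$, there are a $C^1$-neighbourhood $\mathcal U$ of $f$ and a non-empty $C^1$-open set $\mathcal S$ of embedded $(n-k)$-disks such that
\[
S\cap \Wl(\Lambda_g)\neq\emptyset\qquad\text{for all } g\in\mathcal U,\ S\in\mathcal S .
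\]
\end{definition}

Capi\'nski, Krauskopf, Osinga and Zgliczy\'nski~\cite[Theorem 2]{CKOZ} obtained a criterion in terms of two finite families $\{N_i\}$ and $\{M_l\}$ of \emph{h-sets} in $U$. These are boxes with $d_x\ge1$ exit directions and $d_y=n-d_x$ entry directions, equipped with cones about the exit directions. A \emph{horizontal disk} is a $d_x$-dimensional graph that crosses a box within its cones. Their theorem says that $\Lambda$ is a $d_y$-blender if $d_y>d_s$ and the following hold.
\begin{itemize}
\item[(B1)] Each horizontal disk in a `mother set' $M_l$ cuts out a horizontal disk in some $N_i$.
\item[(B2)] Each $N_i$ covers some $N_j$ or $M_l$ under $f$, and $f$ maps the cones of $N_i$ into those of the covered set.
\end{itemize}
We always understand these conditions in their $C^1$-persistent form, with $C^1$ coordinates and a uniform margin in the cone conditions. Remark~\ref{rem:strict} shows that the margin cannot be dispensed with.

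In (B1) and (B2), cones control all $n-k$ directions of the disks. We instead slice an $(n-k)$-disk into a $q$-parameter family of horizontal disks of dimension $d_x=n-k-q$. Cones control only the slices, and we allow $d_x=0$. In the parameter directions we keep track only of a homotopy class. To this end each h-set $N$ is \emph{marked} with a set $\cB(N)$ of exit disks and a homotopy-invariant class $\cE(N)$ of \emph{essential} families. A covering relation induces a graph transform $\Phi_f$ on horizontal disks. These notions are defined in Section~\ref{sec:prel}.

\begin{theorem}[Blenders from partial cone conditions]\label{th:main}
Let $\Lambda$ be a transitive hyperbolic set of a diffeomorphism $f$ of $\R^n$, with isolating neighbourhood $U$. Let $d_x,q\ge0$ and $d_x+q\geq1$. Suppose that finitely many marked h-sets $N_i\subset U$ and $M_l$, with cone dimension $d_x$ and with $q$-parameter families, satisfy the following conditions.
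\begin{itemize}
\item[(C1)] Each essential family in a set $M_l$ has a part that is an essential family in some $N_i$.
\item[(C2)] For each $i$ there is a set $N'$ among the $N_j$ and $M_l$ such that $N_i\cover{f}N'$, $\Phi_f(\cB(N_i))\subset\Int\cB(N')$, and $\Phi_f\circ\sigma\in\cE(N')$ for all $\sigma\in\cE(N_i)$.
\item[(C3)] One of the h-sets carries a regular essential family.
\end{itemize}
If $k=n-d_x-q>d_s$, then $\Lambda$ is a $k$-blender.
\end{theorem}

The criterion of~\cite{CKOZ} is the case $q=0$. The next result shows that the extension is strict, and hence that (B1) and (B2) do not characterise blenders, even among affine horseshoes.

\begin{theorem}[Blenders that cones do not detect]\label{th:example}
Let $1\le d_s<k\le n-2$ and $0<\varepsilon<1$. There is a diffeomorphism of $\R^n$ with an affine horseshoe $\Lambda$ of stable dimension $d_s$ such that:
\begin{itemize}
\item[(a)] $\Lambda$ is a $k$-blender, by Theorem~\ref{th:main} with $q=1$;
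\item[(b)] no h-sets with $d_y>d_s$, in any isolating neighbourhood of $\Lambda$, satisfy (B1) and (B2);
\item[(c)] $W^s(\Lambda)$ has Hausdorff dimension at most $k+\varepsilon$.
\end{itemize}
\end{theorem}

The stable manifold of a $k$-blender meets all small translates of an $(n-k)$-disk, so it has dimension at least $k$. Thus (c) is optimal up to $\varepsilon$.

Our third result is a converse of Theorem~\ref{th:main}. It concerns \emph{conformal horseshoes} (Definition~\ref{def:conf}), which are skew products over a conformal Cantor repeller $K\subset\R^{d_u}$, where $d_u=n-d_s$. A Cantor set in $\R^m$ is \emph{tame} if a homeomorphism of $\R^m$ carries it into a line, and \emph{wild} otherwise.

\begin{theorem}[Characterisation of conformal blenders]\label{th:conf}
Let $\Lambda$ be a conformal horseshoe with $d_u\ne4$, and let $d_s<k<n$. The following are equivalent.
\begin{itemize}
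\item[(a)] $\Lambda$ is a $k$-blender.
\item[(b)] $K$ is wild and $k\le n-2$.
\item[(c)] Conditions (C1)--(C3) can be satisfied with $d_x=0$ and $q=n-k$.
\end{itemize}
\end{theorem}

So a conformal horseshoe in $\R^3$ is never a blender, however thick it is. In $\R^4$, on the other hand, Antoine's necklace gives a horseshoe blender whose unstable bundle has no dominated splitting (Example~\ref{ex:antoine}).

Earlier criteria for horseshoes rest on a strong direction whose dimension is that of the disks. This applies to~\cite{BD96,BD12}, to the covering property in~\cite{BKR}, and to the recurrent compact sets of Moreira and Silva~\cite{MS}. It also applies to the validated computations in~\cite{CKOZ} and to the recent ones of Hammerlindl, McAlister and Tucker~\cite{HMT} and of Cantarino, Hammerlindl and Tucker~\cite{CHT}. Invariant families of disks as an abstract mechanism are due to Bochi, Bonatti and D\'iaz~\cite{BBD}. Blenders that work for a topological reason are known when the stable set contains a manifold, as for those of Plykin type~\cite{BDP}; our examples are totally disconnected. The proof of Theorem~\ref{th:main} follows the wall argument of~\cite{CKOZ}. In the proof of Theorem~\ref{th:conf} we enlarge the gaps of a Cantor set by a perturbation spread over many iterates, an idea that we take from Moreira's work on Cantor sets in the line~\cite{Mor}.

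Section~\ref{sec:prel} sets up the notions used above, and Section~\ref{sec:main} proves Theorem~\ref{th:main}. Theorems~\ref{th:example} and~\ref{th:conf} are proved in Sections~\ref{sec:example} and~\ref{sec:conf}. Section~\ref{sec:disc} states what remains open, and the Appendix contains three auxiliary proofs.

\section{Background, notation and preliminaries}\label{sec:prel}

\subsection{Hyperbolic sets}

An \emph{isolating neighbourhood} of $\Lambda$ is a compact set $U$ with $\Lambda=\Inv(f,U):=\bigcap_{j\in\mathbb Z}f^j(U)\subset\Int U$. If $\Lambda$ is hyperbolic and $g$ is $C^1$-close to $f$, then the continuation of $\Lambda$ is $\Lambda_g=\Inv(g,U)$. By the shadowing lemma, its local stable manifold is
\[
\Wl(\Lambda_g)=\{z : g^j(z)\in U\text{ for all }j\ge0\}.
\]
We write $B^s$ for the closed unit ball of $\R^{d_s}$, and $B(v,\delta)$ for an open Euclidean ball.

\subsection{Affine horseshoes}\label{sec:affine}

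Let $V\subset\R^m$ be compact. Let $T_1,\dots,T_\nu$ be expanding, orientation-preserving affine maps such that the sets $V_i=T_i^{-1}(V)$ are pairwise disjoint and lie in $\Int V$. Choose $\lambda\in(0,1)$ and points $s_i$ so that the balls $\lambda B^s+s_i$ are pairwise disjoint and lie in $\Int B^s$. Define
\[
f(u,s)=(T_i(u),\lambda s+s_i)\qquad\text{near } V_i\times B^s .
\]
This embedding is isotopic to the inclusion. One first deforms the $s$-coordinate, while the pieces are separated in $u$, and then the $u$-coordinate, while they are separated in $s$. By the isotopy extension theorem, $f$ extends to a diffeomorphism of $\R^{m+d_s}$.

The set $U=\bigcup V_i\times B^s$ isolates a hyperbolic set $\Lambda$ on which $f$ is conjugate to a full shift. We have $\Wl(\Lambda)=K\times B^s$, where $K$ is the attractor of the contractions $T_i^{-1}$.

\subsection{Cone conditions, covering relations and horizontal disks}

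We adapt the notions of~\cite{ZG,Zg,CKOZ}, allowing any compact set in the entry directions.

\begin{definition}[h-sets and horizontal disks]
An \emph{h-set} of cone dimension $d_x$ is a set $N=\gamma^{-1}(B\times Y)$, together with norms on $\R^{d_x}$ and $\R^{d_y}$. Here $\gamma:\R^n\to\R^{d_x}\times\R^{d_y}$ is a $C^1$ diffeomorphism, $B$ is a closed ball about $0$ for some norm, and $Y$ is compact. A \emph{horizontal disk} is a $1$-Lipschitz map $h:B\to Y$. We identify it with the set $[h]=\gamma^{-1}(\operatorname{graph}h)$. The horizontal disks form a compact space $\cH(N)$ in the uniform metric.
\end{definition}

\begin{definition}[Covering with cone conditions]\label{def:cover}
Let $N,N'$ be h-sets of the same cone dimension, and let $F=\gamma'\circ f\circ\gamma^{-1}$. We write $N\cover{f}N'$ if:
\begin{itemize}
\item[(i)] $F(\partial B\times Y)\cap(B'\times Y')=\emptyset$ and $F(B\times Y)\cap(B'\times\partial Y')=\emptyset$;
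\item[(ii)] $f([h])\cap N'\neq\emptyset$ for every $h\in\cH(N)$;
\item[(iii)] there are $\theta<1$ and neighbourhoods $O$ of $B\times Y$ and $O'$ of $B'\times Y'$ such that, for $z,\tilde z\in O$ with $F(z)\in O'$,
\[
\|\pi_y(\tilde z-z)\|\le\|\pi_x(\tilde z-z)\|\ \Longrightarrow\ \|\pi_y(F\tilde z-Fz)\|\le\theta\|\pi_x(F\tilde z-Fz)\| .
\]
\end{itemize}
\end{definition}

For $d_x=0$ we have $\cH(N)=N$, and the definition says only that $f(N)\subset\Int N'$.

\begin{lemma}[Graph transform]\label{lem:graph}
Let $N\cover{f}N'$. For every map $g$ sufficiently $C^1$-close to $f$ and every $h\in\cH(N)$, the set $g([h])\cap N'$ is a horizontal disk $\Phi_g(h)$ in $N'$. It has values in $\Int Y'$ and Lipschitz constant at most $(1+\theta)/2$, and it depends continuously on $(g,h)$.
\end{lemma}

\begin{proof}
The case $d_x=0$ is clear. Write $F_g=\gamma'\circ g\circ\gamma^{-1}$. Condition (i) persists by compactness. As $F$ is bi-Lipschitz on bounded sets, the pairs in (iii) satisfy $\|\pi_x(F\tilde z-Fz)\|\ge c\|\tilde z-z\|$ for some $c>0$. Since $F_g-F$ has a small Lipschitz constant, this bound and (iii) persist on smaller neighbourhoods, with constants $c/2$ and $(1+\theta)/2$.

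Put $\xi_g(x)=\pi_xF_g(x,h(x))$ and $Z_g=\{x: F_g(x,h(x))\in B'\times Y'\}$. By (i), $Z_g\subset\Int B$, and the $y$-component of $F_g(x,h(x))$ lies in $\Int Y'$ for $x$ near $Z_g$. Near $Z_g$ the map $\xi_g$ is injective, hence open by invariance of domain. So $\xi_g(Z_g)$ is open and closed in $B'$. Either $Z_g$ is empty, or $\xi_g:Z_g\to B'$ is a homeomorphism and $g([h])\cap N'$ is a graph as claimed.

By (ii), $Z_f\ne\emptyset$. The map $\xi_g\circ(\xi_f|_{Z_f})^{-1}$ is close to the identity of $B'$, uniformly in $h$, so it has a zero by Brouwer's theorem. The corresponding $y$-component is close to the one for $f$, which lies in a fixed compact subset of $\Int Y'$. Hence $Z_g\neq\emptyset$. Finally, if $(g_j,h_j)\to(g,h)$, then every limit of $\Phi_{g_j}(h_j)$ lies in $g([h])\cap N'$. This gives continuity.
\end{proof}

\subsection{Essential families}

\begin{definition}[Marked h-set]
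Fix $q\ge0$ and a closed set $\cB(N)\subset\cH(N)$ of \emph{exit disks}. A \emph{family} in $N$ is a continuous map
\[
\sigma:(P,\partial P)\to(\cH(N),\cB(N)),
\]
where $P\subset\R^q$ is a non-empty compact $q$-dimensional submanifold with boundary. A \emph{marking} consists of $\cB(N)$ and a class $\cE(N)$ of families, called \emph{essential}, that is closed under homotopy of maps of pairs.

A family $\sigma'$ in another h-set is a \emph{part} of $\sigma$ if its domain $P'$ lies in $P$ and $[\sigma'(t)]\subset[\sigma(t)]$ for all $t\in P'$.

The family $\sigma$ is \emph{regular} if $\sigma(\partial P)\subset\Int\cB(N)$ and $\sigma(t)=H(\cdot,t)$ for a $C^1$ map $H:B\times P\to\Int Y$ with the following two properties. First, $\|\partial_xH\|<1$. Second, $(x,t)\mapsto\gamma^{-1}(x,H(x,t))$ extends to a $C^1$ embedding of a $(d_x+q)$-disk that contains $B\times P$ in its interior.
\end{definition}

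\begin{remark}\label{rem:q0}
Conditions (B1) and (B2) imply (C1)--(C3) with $q=0$, $\cB(N)=\emptyset$ and all disks essential. In~\cite{CKOZ} each $Y$ is a ball, and horizontal disks satisfy a strict Lipschitz inequality. Any $h\in\cH(N)$ is the limit of the strict disks $(1-1/j)h$, so (B1) gives (C1) by compactness. In Definition~\ref{def:cover}, (i) is part of the covering relation of~\cite{CKOZ}, and (iii) is the cone condition with a margin. Property (ii) follows, by the same limit, from \cite[Theorem 7]{Zg}, which states that such a covering maps each horizontal disk across the covered set. The disk $h=0$ is regular.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Extending the terminology of~\cite{CKOZ}, we call a set a \emph{wall} if it meets the compact set $|\sigma|=\bigcup_t[\sigma(t)]$ for every essential family $\sigma$ in each of the h-sets.

\begin{lemma}\label{lem:wall}
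Assume (C1) and (C2). Then $\Wl(\Lambda_g)$ is a wall for all $g$ close to $f$.
\end{lemma}

\begin{proof}
Consider a covering $N_i\cover{f}N'$ from (C2), and put $g_\tau=(1-\tau)f+\tau g$ for $\tau\in[0,1]$. By Lemma~\ref{lem:graph} and compactness of $\cB(N_i)$, each $\Phi_{g_\tau}$ is defined and maps $\cB(N_i)$ into $\cB(N')$. So $\Phi_g\circ\sigma$ is homotopic to $\Phi_f\circ\sigma$, and it is essential whenever $\sigma$ is.

Let $A_j$ be the compact set of points $z$ with $z,g(z),\dots,g^j(z)\in\bigcup N_i$. By (C1), a set is a wall as soon as it meets $|\sigma|$ for all essential families in the sets $N_i$. In particular $A_0$ is a wall. Suppose that $A_j$ is a wall, and let $\sigma\in\cE(N_i)$. Then $A_j$ contains a point of $|\Phi_g\circ\sigma|\subset g(|\sigma|)$, and the preimage of this point lies in $|\sigma|\cap A_{j+1}$. Hence all $A_j$ are walls. They are nested and compact, so their intersection is a wall, and it lies in $\Wl(\Lambda_g)$.
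\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $H$ describe the regular essential family in (C3), and let $S_0$ be the associated embedded disk of dimension $d_x+q=n-k$. Let $S$ be $C^1$-close to $S_0$. By the implicit function theorem, $\gamma(S)$ contains the points $(x,H_1(x,t))$, $(x,t)\in B\times P$, for some $H_1$ that is $C^1$-close to $H$. All maps on the segment from $H$ to $H_1$ have values in $\Int Y$, satisfy the strict bound on $\partial_x$, and give exit disks for $t\in\partial P$. Therefore $H_1$ defines an essential family contained in $S$. By Lemma~\ref{lem:wall}, $S$ meets $\Wl(\Lambda_g)$ for all $g$ in a neighbourhood of $f$ that does not depend on $S$.
\end{proof}

\section{A $k$-blender that cones do not detect}\label{sec:example}

The example for Theorem~\ref{th:example} rests on a simple observation. A path that crosses a spherical shell must hit the middle sphere, so it also crosses one of many small shells centred on that sphere. The argument never refers to the direction of the path.

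\subsection{Construction of the horseshoe and the h-sets}

Put $d_x=n-k-1\ge1$ and $c=k-d_s+1\ge2$, and use coordinates $(x,w,s)\in\R^{d_x}\times\R^c\times\R^{d_s}$. For $0<r<1/5$ choose unit vectors $p_1,\dots,p_\nu\in\R^c$ such that every unit vector is within $r/8$ of one of them. We can arrange that $\nu\le Cr^{1-c}$, with $C$ depending only on $c$. Take $\mu>1/r$ so large that the open unit ball of $\R^{d_x}$ contains $\nu$ disjoint balls $\{|x-x_i|\le2/\mu\}$. Let $\Lambda$ be the affine horseshoe of Section~\ref{sec:affine} with
\[
V=\{|x|\le2\}\times\{|w|\le5\},\qquad T_i(x,w)=\Bigl(\mu(x-x_i),\ \frac{w-p_i}{r}\Bigr).
\]
The set $K$ is covered by $\nu^j$ sets of diameter $O(r^j)$, so its upper box dimension is at most $\log\nu/\log(1/r)$. For small $r$ this is at most $c-1+\varepsilon$. Since $W^s(\Lambda)$ is a countable union of diffeomorphic images of $K\times B^s$, and $d_s+c-1=k$, statement (c) follows.

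With $y=(w,s)$ and the cones $|\Delta y|\le\frac r8|\Delta x|$, we take the h-sets
\begin{align*}
M&=\{|x|\le1\}\times\{|w|\le4\}\times B^s,\\
N_i&=\{|x-x_i|\le\tfrac{3}{2\mu}\}\times\{|w-p_i|\le3r\}\times B^s\subset U.
\end{align*}
Write $w_h(x)$ for the $w$-component of a horizontal disk $h$. The exit disks are of two kinds.
\begin{itemize}
\item In $M$, a disk is \emph{inner} if $|w_h(0)|\le\frac12$, and \emph{outer} if $|w_h(0)|\ge\frac32$.
\item In $N_i$, a disk is \emph{inner} if $|w_h(x_i)-p_i|\le\frac r4$, and \emph{outer} if $|w_h(x_i)-p_i|\ge2r$.
\end{itemize}
We take $q=1$, and the essential families are the paths that join an inner disk to an outer disk.

\subsection{Validation of conditions (C1)--(C3)}

We have $N_i\cover{f}M$ with $\theta=1/(r\mu)$, and $w_{\Phi_f(h)}(0)=(w_h(x_i)-p_i)/r$. For inner disks this vector has length at most $1/4$, and for outer disks it has length at least $2$. This proves (C2). The family $H(x,t)=(te_1,0)$, $t\in[\frac14,2]$, gives (C3).

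For (C1), let $h_t$ be a path in $\cH(M)$ from an inner to an outer disk, and write $w_t=w_{h_t}$. At some time $t_0$ we have $|w_{t_0}(0)|=1$. Choose $i$ with $|w_{t_0}(0)-p_i|\le r/8$. The cone condition gives $|w_{t_0}(x_i)-p_i|\le r/4$. At the end of the path, $|w_t(x_i)-p_i|\ge\frac12-\frac r8>2r$. Let $t_1>t_0$ be the first time at which $|w_t(x_i)-p_i|=2r$. For $t\in[t_0,t_1]$ and $|x-x_i|\le\frac3{2\mu}$ we have $|w_t(x)-p_i|<3r$. The restrictions of these disks form an essential family in $N_i$. This proves (C1), and with it statement (a).

\subsection{Failure of conditions (B1) and (B2)}

We now consider arbitrary h-sets that satisfy (B1) and (B2), and we denote their exit dimension by $e$. For $z\in N$ put
\[
C_N(z)=\{v:\|\pi_yD\gamma(z)v\|\le\|\pi_xD\gamma(z)v\|\}.
\]
Condition (B1) does not say that the cones of $M_l$ lie in those of $N_i$. We first show that this is nevertheless true along some orbit.

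\begin{lemma}\label{lem:nested}
Assume (B1) and (B2). There are $\varepsilon_0>0$ and an orbit $z_j=f^j(z_0)\in N_{i_j}$, $j\ge0$, such that the cones $C_j=C_{N_{i_j}}(z_j)$ satisfy
\[
A\,Df(z_j)\,C_j\subset C_{j+1}\qquad\text{for all matrices $A$ with }\|A-I\|\le\varepsilon_0 .
\]
\end{lemma}

\begin{proof}
Let $h\in\cH(M_l)$ have values in $\Int Y$ and Lipschitz constant less than $1$. We claim that $[h]$ contains a horizontal disk $[h']$ of some $N_i$ such that $C_{M_l}(z)\subset C_{N_i}(z)$ for all $z\in[h']$.

Given $x_0\in\Int B$ and a linear map $L$ with $\|L\|<1$, replace $h$ by
\[
h(x)+\chi(x)\bigl(h(x_0)+L(x-x_0)-h(x)\bigr).
\]
Here $0\le\chi\le1$ equals $1$ near $x_0$, has very small support, and is a slowly varying function of $\log|x-x_0|$, so that $|x-x_0|\,|\nabla\chi(x)|$ is uniformly small. The new disk is horizontal and has slope $L$ near $x_0$. Doing this at finitely many distinct points, for a $1/j$-dense set of pairs $(x_0,L)$, we obtain horizontal disks $h_j\to h$.

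By Remark~\ref{rem:q0}, after passing to a subsequence, $[h_j]$ contains a horizontal disk $[h_j']$ of a fixed $N_i$, and $h_j'\to h'$. Let $z$ be an interior point of the disk $[h']$. In the respective $x$-coordinates, the inclusions $[h_j']\subset[h_j]$ are uniformly bi-Lipschitz. By invariance of domain, $[h_j']$ and $[h_j]$ agree in a fixed neighbourhood of $z$ for large $j$. The affine pieces of $h_j$ in that neighbourhood are therefore tangent to the cones of $N_i$. In the limit, $C_{N_i}(z)$ contains the planes of all slopes $L$ with $\|L\|\le1$ in the coordinates of $M_l$. These planes fill $C_{M_l}(z)$. The claim follows, by continuity also on the boundary of $[h']$.

Now start with any horizontal disk in some $N_i$ and apply the graph transforms from (B2) repeatedly. Whenever a mother set is reached, apply the claim, which Lemma~\ref{lem:graph} permits. The preimages of these disks are nested, and a common point $z_0$ gives the orbit. The margin $\theta<1$ and the finiteness of the families give $\varepsilon_0$.
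\end{proof}

\begin{proposition}\label{prop:nocones}
Let $\Lambda$ be an affine horseshoe with $\R^m=\R^a\times\R^c$, where $a\ge0$ and $c\ge2$. Suppose that $DT_i=\operatorname{diag}(\mu I,\rho_iQ_i)$, with $Q_i$ orthogonal and $1<\rho_i<\mu$. Then (B1) and (B2) cannot hold with $a<e<m$.
\end{proposition}

\begin{proof}
The orbit from Lemma~\ref{lem:nested} converges to $\Lambda$, so we may assume that it stays where $f$ is affine. Let $SO(c)$ act on the middle factor of $\R^a\times\R^c\times\R^{d_s}$. Conjugation by $Df(z_j)$ preserves this group and the distance of its elements to $I$. For large $j$, every rotation is a product of $j$ rotations that are $\varepsilon_0$-close to $I$. Hence
\[
R\,Df^j(z_0)\,C_0\subset C_j\qquad\text{for all }R\in SO(c)\text{ and all large }j.
\]
The $(n-e)$-plane $\ker(\pi_xD\gamma_{i_j}(z_j))$ meets $\R^m\times\{0\}$ in a unit vector $(\alpha_j,\beta_j,0)$, because $e<m$. The distance from this vector to $C_j$ is bounded below, uniformly in $j$.

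The cone $C_0$ contains an open set of $e$-planes. Choose one, $\Pi$, that projects injectively into $\R^m$ and onto $\R^a$. Since $e>a$, it contains a vector whose first component is zero and whose second component is not. By the form of $Df$, the plane $Df^j(z_0)\Pi$ contains a vector within $o(1)$ of $(\alpha_j,\beta_j',0)$, for some $\beta_j'$ with $|\beta_j'|=|\beta_j|$. A rotation takes $\beta_j'$ to $\beta_j$. So $C_j$ comes within $o(1)$ of $(\alpha_j,\beta_j,0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}]
Only (b) remains. The condition $d_y>d_s$ means that $e<d_u$. Proposition~\ref{prop:nocones}, with $a=n-k-1$, excludes $n-k\le e<d_u$. Suppose that $e\le n-k-1$. By Lemma~\ref{lem:wall}, each constant disk in $N_i$ meets $W^s(\Lambda)$. So $\pi_y\gamma_i(W^s(\Lambda))$ contains a ball of dimension $n-e\ge k+1$, which contradicts (c).
\end{proof}

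\section{Conformal horseshoes}\label{sec:conf}

\begin{definition}[Conformal horseshoe]\label{def:conf}
Let $m=d_u\ge2$. We call $\Lambda$ a \emph{conformal horseshoe} if, after a $C^1$ change of coordinates in $\R^n=\R^m\times\R^{d_s}$, we have $\Lambda=\Inv(f,O\times B^s)$ and
\[
f(u,s)=(T(u),G(u,s))\qquad\text{on }O\times B^s,
\]
where $O\subset\R^m$ is open and, for some $\lambda,\alpha\in(0,1)$:
\begin{itemize}
\item $T:O\to\R^m$ is $C^{1+\alpha}$ and $\|(DT)^{-1}\|\le\lambda$;
\item $K=\{u:T^j(u)\in O\text{ for all }j\ge0\}$ is a Cantor set on which $T$ is transitive;
\item each $G(u,\cdot)$ is a $\lambda$-contraction of $B^s$ into its interior;
\item $\|DT^j(u)\|\,\|DT^j(u)^{-1}\|$ is bounded over $u\in K$ and $j\geq0$.
\end{itemize}
\end{definition}

Affine horseshoes for which the $T_i$ are similarities are examples. We write $K_r$ for the closed $r$-neighbourhood of $K$. The following standard estimates are proved in the Appendix.

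\begin{lemma}\label{lem:dist}
There are $r_0>0$ and $C\geq1$ with the following property. For $u\in K$ and $j\ge0$, the map $T^j$ has an inverse branch $\varphi$ on $B(T^ju,r_0)$ with $\varphi(T^ju)=u$. It is $\lambda^j$-Lipschitz and maps points of $K$ into $K$. For some $\delta=\delta(\varphi)\le1$ it satisfies
\begin{equation}\label{eq:dist}
\|D\varphi\|\le C\delta,\quad \|(D\varphi)^{-1}\|\le C/\delta,\quad \|D\varphi(z)-D\varphi(z')\|\le C\delta|z-z'|^\alpha .
\end{equation}
Moreover, for all sufficiently small $r$,
\begin{equation}\label{eq:repel}
\dist(u,K)\le\lambda\dist(Tu,K)\qquad\text{for }u\in K_{2r}.
\end{equation}
\end{lemma}

For such $r$, the set $U=K_r\times B^s$ is an isolating neighbourhood, and $\Wl(\Lambda)=K\times B^s$.

We use two classical results, both for $m\neq4$.
\begin{itemize}
\item[(T1)] Every Cantor set in the plane is tame. For $m\ge3$, a Cantor set $K\subset\R^m$ is tame if its complement is $1$-ULC. This means that for each $\varepsilon>0$, all sufficiently small loops in $\R^m\setminus K$ contract in subsets of $\R^m\setminus K$ of diameter less than $\varepsilon$. (Bing~\cite{Bing} for $m=3$, McMillan~\cite{McM} for $m\ge5$.)
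\item[(T2)] An open subset of $\R^m$ that is homeomorphic to $\R^m$ is diffeomorphic to $\R^m$. (See~\cite{Moise,Munkres,Stallings}.)
\end{itemize}

\subsection{Wild Cantor sets}

\begin{proposition}\label{prop:wild}
Let $K$ be wild, $m\ne4$ and $2\le q<m$. Then (C1)--(C3) can be satisfied with $d_x=0$ and this $q$.
\end{proposition}

\begin{proof}
We claim that there are an affine triangle in $\R^m$ and $\varepsilon>0$ such that every continuous map $\varepsilon$-close to its inclusion meets $K$. Suppose not. A small loop in $\R^m\setminus K$, after a slight deformation, bounds a small piecewise affine singular disk with non-degenerate triangles. Move these triangles off $K$ one after another, extending each displacement over the disk by Tietze's theorem. Make each displacement so small that the boundary and the earlier triangles stay off $K$. This shows that the complement is $1$-ULC, which contradicts (T1).

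Let $\Delta$ be a round affine $q$-disk that contains the triangle and is so large that $\partial\Delta\cap K=\emptyset$. Since $K$ is totally disconnected, we can take $r$ so small that $\partial\Delta\cap K_r=\emptyset$ and the components of $\Omega=\{u:\dist(u,K)<r\}$ have diameter less than $\varepsilon$. Put $\vartheta(u)=\dist(Tu,K)$ and $\Omega'=\{u\in K_r:\vartheta(u)<r\}$. By \eqref{eq:repel}, $\Omega'\subset K_{\lambda r}$. So $T:\Omega'\to\Omega$ is a proper local homeomorphism, that is, a covering map.

Choose $\lambda r<r_1<r_2<r_3<r_4<r$ and set
\begin{align*}
M&=K_{r_4}\times B^s,&\cB(M)&=\{(u,s)\in M:\dist(u,K)\ge r_1\},\\
N&=\{u\in K_r:\vartheta(u)\le r_3\}\times B^s,&\cB(N)&=\{(u,s)\in N:\vartheta(u)\ge r_2\}.
\end{align*}
Call a family $\sigma$ in $M$ essential if $\pi_u\circ\sigma$ cannot be deformed within $\Omega$, relative to $\partial P$, to a map that misses $K$. Define essential families in $N$ in the same way, with $\Omega'$ in place of $\Omega$. The exit sets miss $K\times B^s$, so both classes are closed under homotopy, by the homotopy extension property of $(P,\partial P)$.

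We have $f(N)\subset\Int M$ and $f(\cB(N))\subset\Int\cB(M)$. A deformation of $T\circ\pi_u\circ\sigma$ off $K$ lifts to a deformation of $\pi_u\circ\sigma$ off $K$. This proves (C2).

For (C1), let $\sigma\in\cE(M)$ and $\bar\vartheta=\vartheta\circ\pi_u\circ\sigma$. On $\partial P$ we have $\bar\vartheta\ge r_1/\lambda>r_3$. Choose a compact $q$-manifold $P'$ with
\[
\{\bar\vartheta\le r_2\}\subset\Int P'\subset P'\subset\{\bar\vartheta<r_3\}.
\]
It is non-empty, because $\pi_u\circ\sigma$ meets $K$. Then $\sigma|_{P'}$ is a family in $N$. It is essential, since a deformation off $K$ relative to $\partial P'$ would extend to one of $\pi_u\circ\sigma$.

For (C3), choose a compact $q$-manifold $P\subset\Delta$ that contains $\Delta\cap K_{r_1}$ in its interior and lies in $\Int K_{r_4}$. The family $\sigma(t)=(t,0)$ is regular. A deformation within $\Omega$ moves each point by less than $\varepsilon$, so $\sigma$ is essential by the choice of $\Delta$.
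\end{proof}

\subsection{Perturbations on cells}

Cover $K$ by finitely many disjoint connected open sets $D_a$, each of which meets $K$ and has diameter less than $r_0/4$. A \emph{cell of level $j$} is a set $\varphi(D_a)$, where $\varphi$ is the inverse branch of $T^j$ at a point $u\in K$ with $T^ju\in D_a$. Cells of the same level are equal or disjoint, they cover $K$, and their diameters are at most $\lambda^jr_0$. The map $T$ sends each cell of level $j+1$ onto a cell of level $j$. By a \emph{flow} we mean the flow $\psi_t$ of a smooth vector field with compact support in $\bigcup D_a$.

\begin{lemma}\label{lem:pert}
Fix finitely many flows. There is a constant $C$ such that the following holds for all small $\tau>0$ and all $\ell\ge1$. Take finitely many disjoint cells of levels at least $\ell$. On each of them put $\zeta=\varphi\circ\psi_{-\tau}\circ\varphi^{-1}$ for one of the flows, and put $\zeta=\mathrm{id}$ elsewhere. Let
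\[
\widetilde T=T\circ\zeta,\qquad \widetilde K=\{v:\widetilde T^j(v)\in K_r\text{ for all }j\ge0\}.
\]
\begin{itemize}
\item[(a)] We have $\|\zeta-\mathrm{id}\|_{C^1}\le C\tau^\alpha$ and $|\zeta-\mathrm{id}|\le C\lambda^\ell$. There is a diffeomorphism $g$ with $\Wl(\Lambda_g)=\widetilde K\times B^s$, and $g\to f$ in $C^1$ as $\tau\to0$, uniformly in the other choices.
\item[(b)] We have $T^j(\widetilde K)\subset K_{C\tau}$ for $0\le j\le\ell$, and each point of $\widetilde K$ lies in a cell of level $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
The estimates in (a) follow from \eqref{eq:dist} and the formula
\[
D\zeta(\varphi(z))=D\varphi(\psi_{-\tau}z)\,D\psi_{-\tau}(z)\,D\varphi(z)^{-1}.
\]
Take $g(u,s)=f\bigl(u+\chi(s)(\zeta(u)-u),s\bigr)$, where $\chi$ is a bump function equal to $1$ on $B^s$.

For (b), note that $|T^j\zeta(v)-T^jv|\le C_1\tau$ for $j\le\ell$, because inverse branches contract. Let $e_j=\sup_{v\in\widetilde K}\dist(T^jv,K)$, and suppose that $e_j\le r$, as is true for $j=0$. For $v\in\widetilde K$, the point $T(T^j\zeta(v))=T^j(\widetilde Tv)$ is within $e_j$ of $K$. By \eqref{eq:repel}, $e_j\le\lambda e_j+C_1\tau$, so $e_j\le C_1\tau/(1-\lambda)$. For small $\tau$ this implies $e_{j+1}\le r$, and the induction continues. Finally, $T^\ell v$ lies in the same $D_a$ as a nearest point of $K$. Pulling $D_a$ back along $v,Tv,\dots,T^\ell v$ gives a cell that contains $v$.
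\end{proof}

We apply this lemma to chains of cells. Suppose that a cell $\varphi(D_a)$ of level $\ell+j$ and its first $j-1$ images under $T$ are all chosen, with the same flow. Then
\begin{equation}\label{eq:chain}
T^\ell\circ\widetilde T^j\circ\varphi=\psi_{-j\tau}\quad\text{on }D_a,\qquad
\widetilde K\cap\varphi(D_a)\subset\varphi\bigl(\psi_{j\tau}(K_{C\tau}\cap D_a)\bigr),
\end{equation}
where the inclusion follows from (b). Thus a long chain realises a large deformation of $K$ by a $C^1$-small perturbation.

\subsection{Tame Cantor sets}

We need two lemmas, whose proofs are in the Appendix. The first is a one-sided form of Krieger's marker lemma~\cite{Kr}. Here and below, preimages of subsets of $K$ are taken in $K$.

\begin{lemma}\label{lem:marker}
For each $J\ge1$ there is a clopen set $A\subset K$ such that $A,T^{-1}A,\dots,T^{-(J-1)}A$ are pairwise disjoint, and the orbits of all but countably many points of $K$ visit $A$ infinitely often.
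\end{lemma}

\begin{lemma}\label{lem:avoid}
Given $1\le d<m$, $L\ge1$ and $\varepsilon>0$, there is $\eta>0$ with the following property. Let $X\subset\R^m$ be compact, and suppose that for all but countably many $v\in X$ there is $\delta_v\in(0,1]$ with
\begin{equation}\label{eq:gap}
X\cap B(v,\delta_v)\subset B(v,\eta\delta_v).
\end{equation}
Then every $L$-Lipschitz $C^1$ map from the unit $d$-disk to $\R^m$ is $\varepsilon$-close in $C^1$ to a map that misses $X$.
\end{lemma}

\begin{proposition}\label{prop:tame}
Let $K$ be tame and $m\ne4$. Let $S_0$ be an embedded $d$-disk in $\R^n$ with $1\le d<m$. There are $g$ and $S$, arbitrarily $C^1$-close to $f$ and $S_0$, with $S\cap\Wl(\Lambda_g)=\emptyset$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:avoid}, applied to $\pi_u\circ S_0$, it suffices to prove the following. For every $\eta>0$, Lemma~\ref{lem:pert} can be applied, with one fixed flow and arbitrarily small $\tau$, so that $X=\widetilde K$ satisfies \eqref{eq:gap} at all but countably many points.

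\emph{The flow.} Since $K$ is tame, we can choose the $D_a$ homeomorphic to $\R^m$. By (T2) they are diffeomorphic to $\R^m$. In these coordinates, let $D_a'$ be a closed ball about $0$ with $K\cap D_a$ in its interior. Take a flow that equals $z\mapsto e^{-t}z$ on $D'_a$ for $t\ge0$. In the original coordinates,
\begin{equation}\label{eq:flow}
\|D\psi_t\|\le Ce^{-t},\qquad \|(D\psi_t)^{-1}\|\le Ce^{t}\qquad\text{on }D_a'.
\end{equation}
Fix $\rho>0$ such that $K_\rho\subset\bigcup D_a'$ and each $D_a$ contains the $\rho$-neighbourhood of $D_a'$.

\emph{The tower.} Fix a large $t$. Take $J$ so large that $\tau=t/J$ is as small as required, $C\tau<\rho$ and $\lambda^Jr_0<\rho$. Take $A$ from Lemma~\ref{lem:marker}, and then take $\ell$ very large. Constants denoted by $C$ do not depend on $t$, $J$ or $\ell$.

For $0\le j\le J$, say that a cell has \emph{height $j$} if it has level $\ell+j$ and meets $T^{-j}A$. As $A$ is clopen and $\ell$ is large, such a cell meets $K$ only in $T^{-j}A$, and the cells of heights $1,\dots,J$ are pairwise disjoint. We call their union the \emph{tower}, and we apply Lemma~\ref{lem:pert} to these cells. Then $\widetilde T$ maps each cell of height $j\ge1$ onto a cell of height $j-1$.

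\emph{Itineraries.} Let $v\in\widetilde K$ and $v_i=\widetilde T^iv$. By shadowing, there is $u\in K$ with $|v_i-T^iu|\le C\lambda^\ell$ for all $i\geq0$. The map $v\mapsto u$ is injective, since $\widetilde T$ is expanding near $K$. We claim that
\[
v_i\text{ lies in a cell of height }j\quad\Longleftrightarrow\quad T^{i+j}u\in A .
\]
The forward implication holds because $A$ is clopen and $\ell$ is large. Conversely, if $T^{i+j}u\in A$, then the cell of level $\ell$ that contains $v_{i+j}$ has height $0$. If $v_{p+1}$ lies in a cell of height $j'-1<J$, then $\zeta(v_p)$ lies in an inverse image of that cell, which has height $j'$. Since $\zeta$ preserves this cell, $v_p$ lies in it too. The claim follows by induction. It implies that any $v_i$ outside the tower is at a distance from the tower that is bounded below independently of $\ell$.

\emph{Gaps.} For all but countably many $v$ there is a first time $i$ at which $v_i$ lies in a cell $\varphi(D_a)$ of height $J$. By the claim, before time $i$ the orbit is in the tower only during an initial segment $v_0,\dots,v_{j-1}$, with $0\le j<J$ and $j\le i$. If $j>0$, then $v_0$ lies in a cell of height $j$.

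Pull the cell $\varphi(D_a)$ back by $T$ along $v_j,\dots,v_i$. The successive pullbacks have diameter at most $\lambda^\ell r_0$, so they miss the tower. We obtain a cell $\varphi'(D_a)\ni v_j$ with $\widetilde T^{\,i-j}\circ\varphi'=\varphi$. If $j=0$, put $\Theta=\varphi'$.

If $j>0$, let $\varphi_1(D_b)$ be the cell of height $j$ that contains $v_0$, and put $\varphi''=T^\ell\circ\varphi'$. The cell $\varphi''(D_a)$ has level at least $J$, so it lies in $K_\rho$. It contains $T^\ell v_j\in D_b$, so it lies in $D_b'$. Put $\Theta=\varphi_1\circ\psi_{j\tau}\circ\varphi''$.

In both cases $\Theta$ embeds $D_a$ onto a neighbourhood of $v$, and $\widetilde T^{\,i}\circ\Theta=\varphi$. By \eqref{eq:dist} and \eqref{eq:flow}, there is $\delta\le1$ with $\|D\Theta\|\le C\delta$ and $\|(D\Theta)^{-1}\|\le C/\delta$. Applying \eqref{eq:chain} to the cell $\varphi(D_a)$ of height $J$ gives
\[
\widetilde K\cap\Theta(D_a)\subset\Theta(\psi_t(D_a')).
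\]
The set on the right contains $v$ and has diameter at most $C\delta e^{-t}$. Since $\Theta^{-1}(v)\in D_a'$, the set $\Theta(D_a)$ contains $B(v,\rho\delta/C)$. So \eqref{eq:gap} holds once $t$ is large enough in terms of $\eta$.
\end{proof}

\subsection{Curves}

For curves no assumption on the embedding of $K$ is needed.

\begin{proposition}\label{prop:curves}
Let $m\ge3$, and let $S_0$ be an embedded arc in $\R^n$. There are $g$ and $S$, arbitrarily $C^1$-close to $f$ and $S_0$, with $S\cap\Wl(\Lambda_g)=\emptyset$.
\end{proposition}

\begin{proof}
Let the $D_a$ be the components of a small open neighbourhood of $K$, and fix $z_a\in K\cap D_a$. By \eqref{eq:dist}, the rescaled branches $(\varphi-\varphi(z_a))/\delta(\varphi)$ are uniformly bi-Lipschitz on the closed ball of radius $r_0/2$ about $z_a$. Their closure in $C^1$ is a compact set of embeddings.

Let $\Xi$ be one of these embeddings, let $\Gamma$ be a line, and choose a plane $\Pi\supset\Gamma$. The compact set $\Xi(K\cap D_a)\cap\Pi$ is totally disconnected. It is therefore covered by the interiors of finitely many disjoint smooth disks in $\Pi\cap\Xi(D_a)$. A vector field on $\Pi$ supported in these disks moves it off $\Gamma$ in time one. Extend this field to one with compact support in $\Xi(D_a)$. Its flow preserves $\Pi$, so it moves all of $\Xi(K\cap D_a)$ off $\Gamma$. Transport the field to $D_a$ by a smooth approximation of $\Xi$.

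By compactness, we obtain finitely many flows and $\rho>0$ with the following property. For every cell $\varphi(D_a)$ and every line $\Gamma$, one of the flows satisfies
\begin{equation}\label{eq:line}
\dist\bigl(\varphi(\psi_1(K_\rho\cap D_a)),\Gamma\bigr)\ge\rho\,\delta(\varphi).
\end{equation}
Take $J$ so large that $\tau=1/J$ is as small as required and $C\tau<\rho$.

Perturb $S_0$ to $S$ so that $F=\pi_u\circ S$ is an embedding, and so that the points $T^jF(p)$, with $F(p)\in K$ and $0\le j\le J$, are distinct for distinct pairs $(j,p)$. This holds for generic $F$. Indeed, there are only countably many preperiodic points, and a coincidence with $p\ne p'$ imposes $m\ge3$ conditions on two parameters. Let $X$ be the intersection of the curve $F$ with $K$. Then $X$ has a neighbourhood $W$ on which the maps $T^j$, $0\le j\le J$, are injective with pairwise disjoint images.

For large $\ell$, all cells of level at least $\ell$ that meet the curve lie in $W$. Call those of level $\ell+J$ the \emph{top cells}. Within a top cell $\varphi(D_a)$, the curve stays within $\rho\delta(\varphi)/2$ of a tangent line $\Gamma$, again for large $\ell$. Use the flow from \eqref{eq:line} on this cell and on its first $J-1$ images. All these cells are disjoint, so Lemma~\ref{lem:pert} applies. By \eqref{eq:chain} and \eqref{eq:line}, the curve misses $\widetilde K$ inside the top cells.

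Suppose that $v\in\widetilde K$ lies on the curve but in no top cell. By Lemma~\ref{lem:pert}(b), $v\in W$. By the choice of $W$, the points $v,Tv,\dots,T^{J-1}v$ lie in none of the chosen cells. So $T^Jv=\widetilde T^Jv\in\widetilde K$ lies in a cell of level $\ell$. Then $v$ lies in a cell of level $\ell+J$, which is a top cell. This is a contradiction.
\end{proof}

\subsection{Final steps in proving Theorem~\ref{th:conf}}

Proposition~\ref{prop:wild} shows that (b) implies (c), and Theorem~\ref{th:main} shows that (c) implies (a).

Suppose that (b) fails. Then either $K$ is tame, or $k=n-1$ and, by (T1), $m\ge3$. By Propositions~\ref{prop:tame} and~\ref{prop:curves}, Definition~\ref{def:blender} fails for $U=K_r\times B^s$. Let $U'$ be any other isolating neighbourhood. There is $j_0$ such that, for $g$ near $f$, every forward $g$-orbit in $U'$ stays in $U$ from time $j_0$ on. Given an $(n-k)$-disk $S_0$, apply the appropriate proposition to $f^{j_0}\circ S_0$, and obtain $g$ and $S$. The disk $g^{-j_0}\circ S$ is close to $S_0$, and it contains no point whose forward $g$-orbit stays in $U'$. So (a) fails. \qed

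\begin{example}[The Antoine horseshoe]\label{ex:antoine}
Antoine's necklace is a wild Cantor set in $\R^3$. It can be realised as the attractor of orientation-preserving similarities that map a solid torus $V$ onto disjoint linked tori in its interior; see~\cite{FW}. Section~\ref{sec:affine} turns it into a conformal horseshoe in $\R^n$, $n=3+d_s$. By Theorem~\ref{th:conf}, this is an $(n-2)$-blender. The derivative acts on the unstable bundle by similarities, so this bundle has no dominated splitting over any invariant subset. By Proposition~\ref{prop:nocones} with $a=0$, conditions (B1) and (B2) cannot hold with $d_y>d_s$.
\end{example}

\begin{remark}\label{rem:strict}
The margin $\theta<1$ is needed even for $q=0$. Let $1/r>40$ be an integer. Consider the affine horseshoe with $V=[-2,2]^2$ and
\[
T_i^{-1}(u)=\Bigl(\frac{i\bmod5}{10},\,ir\Bigr)+ru,\qquad |i|\le1/r .
\]
Put $x=u_1$ and $y=(u_2,s)$, and use the cones $|\Delta y|\le\frac r8|\Delta x|$. Take
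\[
M=[-1,1]^2\times B^s,\qquad N_i=T_i^{-1}\bigl([-\tfrac32,\tfrac32]\times[-\tfrac34,\tfrac34]\bigr)\times B^s .
\]
Along any horizontal disk in $M$, the coordinate $u_2$ stays within $5r/8$ of some $ir$. So all hypotheses of Theorem~\ref{th:main} hold, except that $\theta=1$. But $K$ is planar, hence tame, and $\Lambda$ is not a blender by Theorem~\ref{th:conf}.
\end{remark}

\section{Discussion and conclusions}\label{sec:disc}

The invariant cone field in the criterion of~\cite{CKOZ} is one of several mechanisms that can make a horseshoe a blender. Separation, as in Section~\ref{sec:example}, replaces the cones in one direction. Linking, as in Example~\ref{ex:antoine}, replaces them in two. Theorem~\ref{th:main} covers all three mechanisms, and Theorem~\ref{th:conf} shows that it misses nothing among conformal horseshoes with $d_u\neq4$.

We have not proved that (C1)--(C3) are necessary for an arbitrary blender. Three restrictions remain.
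\begin{itemize}
\item The converse assumes conformality, and coordinates in which the stable foliation is straight. Conformality is what keeps the perturbations in Lemma~\ref{lem:pert} small at every scale.
\item The case $d_u=4$ is excluded, because we rely on (T1) and (T2), and (T2) is false in that dimension.
\item Theorem~\ref{th:example} needs $k\le n-2$. We do not know whether every horseshoe that is an $(n-1)$-blender satisfies (B1) and (B2). Propositions~\ref{prop:tame} and~\ref{prop:curves} show that no conformal horseshoe is a counterexample.
\end{itemize}

\appendix
\section{Distortion, markers and general position}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
By compactness of $K$, the inverse branches of $T$ at points of $K$ exist on balls of a uniform radius $r_0$. They are $\lambda$-Lipschitz, so they can be composed, and they preserve $K$ by its definition. Applying a branch to a point of $K$ nearest to $Tu$ gives \eqref{eq:repel}.

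The matrix $D\varphi(z)$ is the product of the matrices $DT(z_i)^{-1}$, $0\le i<j$, where $z_i=T^i\varphi(z)$. Multiply the $i$th factor by $|\det DT(T^iu)|^{1/m}$. For $z=T^ju$, all products of consecutive normalised factors, and their inverses, are bounded by conformality. Replacing $z$ by $z'$ changes the $i$th factor by $O(\lambda^{\alpha(j-i)}|z-z'|^\alpha)$, and these errors are summable. Expanding the products shows that they and their inverses remain bounded for all $z$. A telescoping sum then gives the H\"older estimate. So \eqref{eq:dist} holds with $\delta=|\det DT^j(u)|^{-1/m}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:marker}]
Call a clopen set $A$ \emph{sparse} if $A\cap T^{-j}A=\emptyset$ for $0<j<J$. If $A$ and $A'$ are sparse, then so is
\[
A''=T^{-J}A\ \cup\ \Bigl(T^{-J}A'\setminus\bigcup_{j=1}^{2J-1}T^{-j}A\Bigr).
\]
Indeed, each of the two parts is sparse. An orbit that passes from one part to the other in fewer than $J$ steps would give a point of the second part in one of the removed sets. Moreover, an orbit that visits $A\cup A'$ at a time $i\ge2J$ visits $A''$ at some time in $[i-2J,i]$.

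The set $Z$ of periodic points of period less than $J$ is finite, and every other point has a sparse neighbourhood. Cover the complement in $K$ of a small open neighbourhood of $Z$ by finitely many sparse sets, and merge them one at a time as above. An orbit that visits the resulting set only finitely often eventually stays near $Z$. By expansion it lands in $Z$, and only countably many points do so.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
We take $\eta\le1/16$. The image of the given map $F$ has measure zero, so after a small translation it misses the exceptional points. Cover the intersection of $X$ with this image by finitely many balls $B(v,\eta\delta_v)$ as in \eqref{eq:gap}. Go through them in order of decreasing $\delta_v$, and discard $v$ if it lies in $B(v',\delta_{v'})$ for a retained $v'$. In that case \eqref{eq:gap} gives $X\cap B(v,\eta\delta_v)\subset B(v',\eta\delta_{v'})$. So the retained balls still form a cover, and the corresponding balls $B(v,\delta_v/2)$ are pairwise disjoint.

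Fix a retained $v$, and write $\delta=\delta_v$. Divide $\R^d$ into cubes of side $\delta/(16L\sqrt d)$. Consider those cubes $Q$ for which $F(Q)$ meets $B(v,\delta/8)$; here $F$ is evaluated on the part of $Q$ in the unit disk. Choose bump functions $\beta_Q$ that equal $1$ on $Q$, are supported in the concentric open cube of twice the side, and satisfy $|\nabla\beta_Q|\le CL/\delta$. Then $F$ maps their supports into $B(v,\delta/4)$. Colour the cubes with $2^d$ colours according to parity, so that bump functions of the same colour have disjoint supports.

We treat one colour at a time, as in~\cite{Don}. At stage $i$ we add to the current map the terms $\beta_Qa_Q$, for all $Q$ of colour $i$, with vectors $|a_Q|\le\varepsilon_i\delta$. If the $\varepsilon_i$ are small, the current map is always $(L+1)$-Lipschitz. The $\eta_i\delta$-neighbourhood of the image of $Q$ then has volume at most $C\eta_i^{m-d}\delta^m$. For $\eta_i$ small in terms of $\varepsilon_i$, this is less than the volume of a ball of radius $\varepsilon_i\delta$. So we can choose $a_Q$ such that the new image of $Q$ is at distance at least $\eta_i\delta$ from $v$.

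Choose $\varepsilon_1$ small in terms of $\varepsilon$ and $L$, and put $\varepsilon_{i+1}=\min(\varepsilon_i,\eta_i)/4$. The later stages then move the image of $Q$ by at most $\eta_i\delta/3$. The total change is less than $\delta/16$ in $C^0$ and less than $\varepsilon/2$ in $C^1$. Take $\eta\le\frac12\min_i\eta_i$, which depends only on $d,m,L$ and $\varepsilon$.

Do this for every retained $v$; the supports for different $v$ are disjoint. Suppose that the final map sends a point $p$ into $X$. If $p$ lies in none of the supports, then $F(p)\in X$, so $p$ lies in one of the cubes, which is absurd. So $p$ lies in a support that belongs to some $v$, and its image lies in $X\cap B(v,\delta_v/2)\subset B(v,\eta\delta_v)$. Then $F(p)\in B(v,\delta_v/8)$, so $p$ lies in one of the cubes $Q$ for $v$. But the final image of $Q$ misses $B(v,\eta\delta_v)$, a contradiction.
\end{proof}

\end{document}
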